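\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}{Example}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cO}{\mathcal{O}}
\renewcommand{\labelenumi}{\alph{enumi})}

\begin{document}
\title{Balls of Trees by Counting Rooted Forests}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Under the \emph{tree distance}, the size of a ball of labeled trees depends on its center. Yohananov and Yaakobi proved that for $n$ nodes and a fixed radius $t$, this size ranges from $\Theta(n^{2t})$ for a \emph{star} to $\Theta(n^{3t})$ for a \emph{path}, and is $\Theta(n^{2.5t})$ on average. We give a short, self-contained proof of this theorem, including its exact inequalities. The hardest step is reduced to writing a rooted forest as a binary word and deleting the zeros that a reader of the word can predict. By a separate argument, we also prove their conjecture that the star has the smallest ball and the path the largest, for all $n\geq 2t+2$.
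\end{abstract}

\section{Introduction}

A labeled tree can be turned into any other tree on the same nodes by exchanging edges, and the number of edges that must be exchanged is called the \emph{tree distance}. Codes in this metric correct edge erasures and errors. They were introduced by Yohananov and Yaakobi~\cite{YY}, and bounds on their size were improved in~\cite{Li}. The sphere packing and Gilbert--Varshamov bounds require the sizes of the balls of the metric. The central theorem of~\cite{YY}, stated below as Theorem~\ref{th:main}, determines the order of the smallest, the largest, and the average ball. That theorem is our subject; the bounds and constructions for codes in~\cite{YY} are separate results and are not treated here.

The proof in~\cite{YY} expresses a weighted sum of ball sizes through products of the component sizes of forests. Its hardest step shows that a path maximizes this sum. This is done by induction on a more general statement about forests with marked nodes, and it takes three appendices. Further inductions extract the ball size from the sum and estimate its average, the latter with the help of a quoted identity and a quoted asymptotic formula.

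Some of the ingredients have an earlier history. Moon~\cite{Moon} counted the trees that contain a given forest, and used this to count pairs of trees by their number of common edges; see also~\cite{BBW,CK}. The sum of products of component sizes counts rooted forests, and is a coefficient of the Laplacian polynomial of the tree~\cite{KC}. Zhou and Gutman~\cite{ZG} showed that these coefficients are extremal for the star and the path, by converting them to numbers of matchings in the subdivided tree and applying the extremal result for matchings. Mohar~\cite{Mohar} and Csikv\'ari~\cite{Csi} gave proofs by transformations of trees. Thus, the inequality in the hardest step is known from several sources.

Our contribution is a direct proof of the whole theorem. The hardest step becomes one explicit injection into binary words, which is a bijection for the path (Lemma~\ref{lem:word}). It can be viewed as an injective form of the classical leaf-deletion bound for matchings, but it needs no induction, subdivision, or transformation of the tree. The ball size is extracted by a union bound, and the average is estimated for all radii at once. We count the completions of a forest by Pitman's double counting~\cite{Pitman}. Besides binomial identities, the only result used without proof is Stirling's formula.

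Section~\ref{sec:defs} fixes the notation and Section~\ref{sec:main} states the results. Sections~\ref{sec:balls} and~\ref{sec:extremal} prove the theorem of~\cite{YY}. Section~\ref{sec:conj}, which is not needed for that proof, settles the conjecture of~\cite{YY}. Section~\ref{sec:conc} lists open problems.

\section{Definitions and Preliminaries}\label{sec:defs}

Fix $n\geq2$ labeled nodes and an integer $0\leq t\leq n-1$. Let $\bT(n)$ be the set of trees on these nodes, and $\bF(n,t+1)$ the set of forests with $t+1$ components. Trees and forests are identified with their edge sets. We write $f\approx g$ if $f/g\to1$, and use the convention $\binom{-1}{0}=1$.

\begin{definition}
The \emph{tree distance} is $d(T,T')=n-1-|T\cap T'|$. The number of trees at distance at most $t$ from $T$ is $V_T(n,t)$. It is written $V^\star(n,t)$ if $T$ is a star and $V^-(n,t)$ if $T$ is a path. Its average over $T\in\bT(n)$ is $V(n,t)$.
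\end{definition}

Let $\cP_T(n,t)$ be the set of the $\binom{n-1}{t}$ forests obtained by erasing $t$ edges of $T$. For a forest $F$, let $V_F$ be the number of trees that contain $F$, and let $\pi(F)$ be the product of the sizes of its components.

\begin{definition}
A \emph{rooted forest} is a forest whose edges are directed so that at most one arc leaves each node. A node that no arc leaves is a \emph{root}. The number of rooted forests with $t+1$ components whose edges all belong to $T$ is $R_T(n,t)$.
\end{definition}

A component with $c$ nodes has $c-1$ arcs, so it has exactly one root, and all its arcs point toward that root. Hence a forest $F$ can be rooted in $\pi(F)$ ways, and
\begin{equation}\label{eq:R}
R_T(n,t)=\sum_{F\in\cP_T(n,t)}\pi(F).
\end{equation}

\section{Main Results}\label{sec:main}

The first theorem combines the three theorems on balls in Section III of~\cite{YY}.

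\begin{theorem}\label{th:main}
The following hold for all $T\in\bT(n)$.
\begin{enumerate}
\item For $0\leq t\leq n-1$,
\[
n^{t-1}\binom{n-1}{t}(n-t)\;\leq\;\sum_{i=0}^{t}\binom{n-2-t+i}{i}V_T(n,t-i)\;\leq\; n^{t-1}\binom{n+t}{2t+1},
\]
with equality on the left for a star and on the right for a path.
\item $V^\star(n,1)\leq V_T(n,1)\leq V^-(n,1)$.
\item For fixed $t$, $V_T(n,t)=\Omega(n^{2t})$ and $V_T(n,t)=\cO(n^{3t})$, uniformly in $T$. Moreover, $V^\star(n,t)=\Theta(n^{2t})$ and $V^-(n,t)=\Theta(n^{3t})$.
\item For fixed $t$, $V(n,t)=\Theta(n^{2.5t})$. Moreover, $V(n,1)\approx\frac12\sqrt{\pi/2}\,n^{2.5}$.
\end{enumerate}
\end{theorem}

Theorem~\ref{th:main} is deduced from Lemmas~\ref{lem:forest}--\ref{lem:word} at the end of Section~\ref{sec:extremal}. It was conjectured in~\cite{YY} that part b) extends to every fixed radius when $n$ is large enough. We are not aware of an earlier proof of this, and we obtain it in Section~\ref{sec:conj} with an explicit range.

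\begin{theorem}\label{th:conj}
If $n\geq2t+2$, then $V^\star(n,t)\leq V_T(n,t)\leq V^-(n,t)$ for all $T\in\bT(n)$.
\end{theorem}

\section{Balls of Trees of Arbitrary Radius}\label{sec:balls}

\subsection{The Number of Completions of a Forest}

We begin with Moon's formula, proved by Pitman's method.

\begin{lemma}\label{lem:forest}
For all $F\in\bF(n,t+1)$, it holds that $V_F=n^{t-1}\pi(F)$.
\end{lemma}
\begin{IEEEproof}
Root $F$, and then repeat the following step $t$ times: choose any node $v$, choose the root $r$ of a component that does not contain $v$, and add the arc $r\to v$. With $j+1$ components present there are $nj$ choices, so the process has $\pi(F)\,n^t\,t!$ runs. A run produces a rooted tree containing $F$, together with an order on its $t$ new arcs. Each of these $nV_F\,t!$ outcomes comes from exactly one run, which is found by deleting the new arcs in reverse order.
\end{IEEEproof}

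For the forest with no edges, this is Cayley's formula $|\bT(n)|=n^{n-2}$.

\subsection{The Size of a Ball}

As in~\cite{YY}, we reach the trees near $T$ by erasing $t$ edges and completing the resulting forest. Let $D_T(n,t)$ be the number of pairs $(F,T')$ with $F\in\cP_T(n,t)$ and $F\subseteq T'\in\bT(n)$. By Lemma~\ref{lem:forest} and~\eqref{eq:R},
\begin{equation}\label{eq:D}
D_T(n,t)=\sum_{F\in\cP_T(n,t)}V_F=n^{t-1}R_T(n,t).
\end{equation}
The next lemma identifies $D_T(n,t)$ with the sum in Theorem~\ref{th:main}, and shows that it barely overcounts the ball.

\begin{lemma}\label{lem:ball}
For all $T\in\bT(n)$,
\begin{gather}
D_T(n,t)=\sum_{i=0}^{t}\binom{n-2-t+i}{i}V_T(n,t-i),\label{eq:sum}\\
\Big(1-\frac{2t}{n}\Big)D_T(n,t)\leq V_T(n,t)\leq D_T(n,t).\label{eq:sandwich}
\end{gather}
\end{lemma}
\begin{IEEEproof}
Let $T'$ be at distance $d$ from $T$. If $d>t$, then $T'$ is counted on neither side of~\eqref{eq:sum}. If $d\leq t$, then $T'$ belongs to one pair for each choice of $t-d$ edges to erase from $T\cap T'$. It is therefore counted
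\[
\binom{n-1-d}{t-d}=\sum_{i=0}^{t-d}\binom{n-2-t+i}{i}
\]
times on both sides. This proves~\eqref{eq:sum} and the upper bound in~\eqref{eq:sandwich}.

Now fix $F\in\cP_T(n,t)$ and an erased edge $e$, which joins components of $F$ of sizes $a$ and $b$. By Lemma~\ref{lem:forest}, the fraction of the completions of $F$ that contain $e$ is
\[
\frac{V_{F\cup\{e\}}}{V_F}=\frac{a+b}{nab}\leq\frac2n.
\]
Thus, in at least $(1-2t/n)D_T(n,t)$ pairs, $T'$ contains none of the $t$ erased edges. In these pairs $F=T\cap T'$, so their trees $T'$ are distinct, and all of them lie in the ball.
\end{IEEEproof}

\subsection{The Average Ball Size}

Let $D(n,t)$ be the average of $D_T(n,t)$ over $T\in\bT(n)$.

\begin{lemma}\label{lem:avg}
For fixed $t$, $D(n,t)=\Theta(n^{2.5t})$. Moreover, $D(n,1)\approx\frac12\sqrt{\pi/2}\,n^{2.5}$.
\end{lemma}
\begin{IEEEproof}
A forest $F\in\bF(n,t+1)$ belongs to $\cP_T(n,t)$ for $V_F$ trees $T$, so $n^{n-2}D(n,t)=\sum_F V_F^2=n^{2t-2}\sum_F\pi(F)^2$. The components of a forest can be ordered in $(t+1)!$ ways. By Cayley's formula, there are $n!\prod_i c_i^{c_i-2}/c_i!$ ordered forests with component sizes $c_0,\dots,c_t$. Writing $\alpha(c)=c^ce^{-c}/c!$, we get
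\begin{equation}\label{eq:avg}
D(n,t)=\frac{n^{2t}}{(t+1)!\,\alpha(n)}\sum_{\substack{c_0+\dots+c_t=n\\ c_0,\dots,c_t\geq1}}\alpha(c_0)\cdots\alpha(c_t).
\end{equation}
Stirling's formula says that $\alpha(c)\approx(2\pi c)^{-1/2}$, so $\alpha(c)=\Theta(c^{-1/2})$ over all $c\geq1$. The sum in~\eqref{eq:avg} has $\binom{n-1}{t}$ terms, each of which is $\Omega(n^{-(t+1)/2})$. On the other hand, in every term some $c_i$ is at least $n/(t+1)$, and it is determined by the other $t$ sizes. So the sum is $\cO\big(n^{-1/2}(\sum_{c\leq n}c^{-1/2})^t\big)$. Both bounds have order $n^{(t-1)/2}$, and~\eqref{eq:avg} gives $D(n,t)=\Theta(n^{2.5t})$.

For $t=1$, the terms with $\min\{c_0,c_1\}\leq\sqrt n$ add up to $\cO(n^{-1/4})$. Stirling's formula applies uniformly to the others, so the sum tends to $\frac1{2\pi}\int_0^1\frac{dx}{\sqrt{x(1-x)}}=\frac12$. Hence $D(n,1)\approx\frac14n^2\sqrt{2\pi n}=\frac12\sqrt{\pi/2}\,n^{2.5}$.
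\end{IEEEproof}

\section{Rooted Forests in Stars and Path Trees}\label{sec:extremal}

It remains to bound $R_T(n,t)$.

\begin{lemma}\label{lem:word}
For all $T\in\bT(n)$,
\[
\binom{n-1}{t}(n-t)\leq R_T(n,t)\leq\binom{n+t}{2t+1},
\]
with equality on the left for a star and on the right for a path.
\end{lemma}
\begin{IEEEproof}
Since $ab\geq a+b-1$ for $a,b\geq1$, every term of~\eqref{eq:R} is at least $n-t$. In a star, the component sizes are always $1,\dots,1,n-t$, so equality holds.

For the upper bound, fix a node $u_n$ and list the nodes as $u_1,\dots,u_n$ in nonincreasing order of distance from it in $T$. For $i<n$, let $u_{p(i)}$ be the neighbor of $u_i$ on the way to $u_n$, so that $p(i)>i$. A rooted forest counted by $R_T(n,t)$ has $k=n-1-t$ arcs. Record it as the binary word
\[
x_1y_1\;x_2y_2\;\cdots\;x_{n-1}y_{n-1}\;x_n,
\]
where $x_i=1$ marks the arc $u_i\to u_{p(i)}$, $y_i=1$ marks the arc $u_{p(i)}\to u_i$, and $x_n=0$.

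Call $y_i$ the \emph{partner} of $x_i$, and $x_{p(i)}$ the partner of $y_i$. The partner of a bit lies to its right. The partner of a one is a zero, because no edge is used in both directions and no two arcs leave $u_{p(i)}$. Different ones have different partners, again because no two arcs leave the same node.

\emph{Delete the partners of the $k$ ones.} What remains is a word of length $2n-1-k=n+t$ with $k$ ones. The original word can be restored from left to right: at the partner of a one that was already restored, write a zero, and at any other position copy the next bit of the short word. Therefore,
\[
R_T(n,t)\leq\binom{n+t}{k}=\binom{n+t}{2t+1}.
\]

If $T$ is a path, take $u_n$ to be one of its ends. Then the partner of a bit is the next bit, and a word of length $2n-1$ records a rooted forest exactly when every one in it is followed by a zero. So every word of length $n+t$ with $k$ ones is obtained, as is seen by replacing each $1$ with $10$.
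\end{IEEEproof}

\begin{example}
Let $n=5$, $p(1)=p(2)=4$, and $p(3)=p(4)=5$. The rooted forest with the arcs $u_4\to u_1$, $u_2\to u_4$, $u_5\to u_3$ has $t=1$. Its word is $01\;1\underline{0}\;01\;\underline{0}0\;\underline{0}$, where the partners of the ones are underlined. The short word is $011010$.
\end{example}

We can now prove the theorem of~\cite{YY}.

\begin{IEEEproof}[Proof of Theorem~\ref{th:main}]
By~\eqref{eq:D} and~\eqref{eq:sum}, part a) is Lemma~\ref{lem:word} multiplied by $n^{t-1}$. For $t=1$ the sum in a) equals $V_T(n,1)+n-2$, which gives b). For fixed $t$, \eqref{eq:sandwich} shows that $V_T(n,t)\approx D_T(n,t)$ uniformly in $T$. Part c) follows, since the two bounds in a) are $\Theta(n^{2t})$ and $\Theta(n^{3t})$ and are attained by the star and the path. Averaging~\eqref{eq:sandwich} gives $V(n,t)\approx D(n,t)$, so d) follows from Lemma~\ref{lem:avg}.
\end{IEEEproof}

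\section{The Smallest and the Largest Ball}\label{sec:conj}

In this section we prove Theorem~\ref{th:conj}, using the generalized tree shift of Csikv\'ari~\cite{Csi1}.

\begin{definition}
Let $v,w$ be distinct non-leaf nodes of $T$, joined by a path $\Pi$ whose inner nodes all have degree two. Let $E_v$ and $E_w$ be the sets of edges outside $\Pi$ at $v$ and at $w$. The \emph{shift} $T^*$ of $T$ is obtained by detaching the edges of $E_w$ from $w$ and attaching them to $v$. Each moved edge is identified with its original.
\end{definition}

A shift increases the number of leaves by one. A tree that is not a star has two adjacent non-leaves, so it can be shifted. A tree that is not a path is the shift of another tree: walk from a leaf $w$ to the first node $v$ of degree at least three, and move one of the other edges at $v$ to $w$. Hence, as observed in~\cite{Csi1}, every tree lies on a sequence of shifts from a path to a star. It is thus enough to compare $T$ with $T^*$.

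Let $N_j$ be the number of rooted forests in $T$ with $j+1$ components in which an arc leaves $v$ along $E_v$ and an arc leaves $w$ along $E_w$. The inequality $R_{T^*}(n,j)\leq R_T(n,j)$ is proved in~\cite{Csi}. We need to know the difference, and that it grows with $j$.

\begin{lemma}\label{lem:shift}
It holds that $R_T(n,j)-R_{T^*}(n,j)=N_j$ and $(n-3-j)N_j\leq2(j+1)N_{j+1}$.
\end{lemma}
\begin{IEEEproof}
Take a rooted forest in $T^*$ and carry its arcs over to $T$. The forests in which no arc leaves $v$ along $E_w$ become exactly the rooted forests in $T$ in which no arc leaves $w$ along $E_w$.

If an arc does leave $v$ along $E_w$, then no arc leaves $v$ along $E_v$ or $\Pi$. In this case, also reflect the arcs on $\Pi$, exchanging its two ends. Afterwards no arc leaves $w$ along $\Pi$, and every node still has at most one outgoing arc. This operation is reversible. It yields exactly the rooted forests in $T$ in which an arc leaves $w$ along $E_w$ and no arc leaves $v$ along $E_v$. The rooted forests missed by both cases are those counted by $N_j$.

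A forest counted by $N_j$ has $n-3-j$ arcs besides those that leave $v$ and $w$. Deleting any of them gives a forest counted by $N_{j+1}$. The latter forest misses $j+1$ edges of $T$, so it arises in at most $2(j+1)$ ways.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{th:conj}]
A tree at distance $d$ from $T$ is counted $\binom{n-1-d}{j-d}$ times in $D_T(n,j)$ if $d\leq j$, and is not counted otherwise. For $d\leq t$, Vandermonde's identity gives
\[
\sum_{j=d}^{t}(-1)^{t-j}\binom{n-2-j}{t-j}\binom{n-1-d}{j-d}=\sum_{j=d}^{t}\binom{t+1-n}{t-j}\binom{n-1-d}{j-d}=\binom{t-d}{t-d}=1.
\]
Hence $V_T(n,t)=\sum_{j=0}^t(-1)^{t-j}\binom{n-2-j}{t-j}D_T(n,j)$. By~\eqref{eq:D} and Lemma~\ref{lem:shift},
\[
V_T(n,t)-V_{T^*}(n,t)=\sum_{j=0}^{t}(-1)^{t-j}b_j,\qquad\text{where } b_j=\binom{n-2-j}{t-j}n^{j-1}N_j\geq0.
\]
For $0\leq j<t$ we have $n-2-j\geq n/2$, so the inequality of Lemma~\ref{lem:shift} gives
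\[
b_{j+1}\geq\frac{t-j}{2(j+1)}\cdot\frac{n(n-3-j)}{n-2-j}\,b_j\geq\frac{n-2}{2t}\,b_j\geq b_j.
\]
The alternating sum $b_t-b_{t-1}+\cdots$ is therefore nonnegative. Thus no shift increases the size of the ball, and the theorem follows.
\end{IEEEproof}

\section{Conclusion}\label{sec:conc}

Up to a relative error of $2t/n$, the size of a ball of trees is $n^{t-1}$ times the number of rooted forests with $t+1$ components in its center. Encoding these forests as binary words gave the extremal ball sizes of~\cite{YY}, and Stirling's formula gave the average. A finer comparison proved the conjecture of~\cite{YY} for $n\geq2t+2$. Two problems remain.
\begin{enumerate}
\item Find the exact range of radii in Theorem~\ref{th:conj}. Some restriction is needed, since the conclusion fails for $t=n-2$ and $n\geq4$~\cite{YY}.
\item Find the smallest and the largest balls among trees of a given maximum degree.
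\end{enumerate}

\end{document}
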